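\documentclass{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\Sub}{\mathcal S}
\newcommand{\Quot}{\mathcal Q}
\newcommand{\quo}{\LL/{\equiv}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ipos}{in}
\DeclareMathOperator{\opos}{out}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\up}{up}

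\title[Quotients of framing lattices]{A canonical realization of every quotient\\ of a framing lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Framing lattices are a family of lattices on the simplices of triangulated flow polytopes, containing the alt $\nu$-Tamari lattices and the weak order. We classify their lattice congruences and realize all their quotients geometrically. The Hasse diagram of each quotient is dual to a regular subdivision of the flow polytope and to a coherent mixed subdivision. It is also the linearly oriented edge graph of the bounded complex of a tropical hypersurface arrangement, with explicit integer vertex coordinates. For quotients of alt $\nu$-Tamari lattices these coordinates count selected boxes next to lattice paths. Selecting all boxes gives Ceballos' canonical realization of the alt $\nu$-associahedron, up to translation.
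\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The edge graph of the associahedron is the Hasse diagram of the Tamari lattice, and Loday's coordinates~\cite{Loday} are the best known way to see this. Ceballos~\cite{Ceballos} found that these coordinates become areas after an affine transformation. If a binary tree is drawn on a staircase, its $k$th coordinate is the number of boxes cut off by the path from row $k$ to the root.

We begin with a small experiment. On the staircase with three boxes, the five trees have coordinates
\[
(0,0),\quad (0,1),\quad (1,2),\quad (2,2),\quad (2,0).
\]
Now count again, ignoring the box that touches the root. The five points become
\[
(0,0),\quad (0,1),\quad (0,1),\quad (1,1),\quad (1,0).
\]
The pentagon has turned into a square, which is the Hasse diagram of a lattice quotient of the Tamari lattice. We will show that every quotient of every alt $\nu$-Tamari lattice arises by ignoring suitable boxes, and that the same mechanism works for all framing lattices.

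Two lines of work lead to this result. The first enlarges the lattice. Ceballos, Padrol and Sarmiento~\cite{CPS} realized the $\nu$-Tamari lattice by a regular triangulation, a mixed subdivision and a tropical hyperplane arrangement. The main theorem of~\cite{Ceballos} extends these three realizations to the alt $\nu$-Tamari lattices of~\cite{CC}. Gonz\'alez D'Le\'on, Morales, Philippe, Tamayo Jim\'enez and Yip~\cite{GMPTY} used flow polytopes to do the same for the $s$-weak order when $s$ has no zero entry. All these are framing lattices in the sense of von Bell and Ceballos~\cite{vBC}. Recently, Fernandez de soto, Ceballos and von Bell~\cite{FCB} realized every framing lattice by a tropical complex, the framingtope. They obtained explicit vertex coordinates for several classes, including plane framed graphs and multioruga graphs.

The second line passes to quotients. Pilaud and Santos~\cite{PS} realized all quotients of the weak order by polytopes. Padrol, Pilaud and Ritter~\cite{PPR} obtained such polytopes as Minkowski sums of shard polytopes. Philippe and Pilaud~\cite{PP} extended this method to the quotients of the $s$-weak order. Certain quotients of general framing lattices were studied, as lattices, in~\cite{vBC}.

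Our main result joins the two lines. The terminology is explained in the following sections.

\begin{theorem}[Theorem~\ref{thm_subdivision}, Corollary~\ref{cor_mixed}, Theorems~\ref{thm_complex} and~\ref{thm_coordinates}]\label{thm_main}
Let $\LL$ be the framing lattice of a framed graph $G$, and let $\equiv$ be any lattice congruence of $\LL$. The Hasse diagram of $\quo$ is:
\begin{enumerate}
\item the dual graph of a regular subdivision of the flow polytope $\FF_G$, whose maximal cells are the unions of congruent simplices of the framed triangulation;
\item the dual graph of a coherent mixed subdivision of a polytope $\PP_G$ that depends on neither the framing nor the congruence;
\item the edge graph of the complex of bounded cells of an arrangement of tropical hypersurfaces, oriented by a linear functional that does not depend on the congruence.
\end{enumerate}
The vertices in \textup{(3)} have integer coordinates, given by one explicit formula for all $G$ and $\equiv$.
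\end{theorem}

For an alt $\nu$-Tamari lattice, $\FF_G$ is a subpolytope of a product of two simplices, $\PP_G$ is a generalized permutahedron, and the hypersurfaces are tropical hyperplanes (Theorem~\ref{thm_alt}). The three realizations of~\cite{Ceballos} are the case of the trivial congruence. A quotient of a framing lattice need not be a framing lattice (Remark~\ref{rem_not_framing}), so Theorem~\ref{thm_main} is not an instance of the result of~\cite{FCB}. We also classify the congruences of all framing lattices (Theorem~\ref{thm_congruences}), give a basis for the height functions of each subdivision (Theorem~\ref{thm_basis}), and describe the faces of each complex (Theorem~\ref{thm_faces}).

Several ideas are borrowed. Shards and forcing in polygons are due to Reading~\cite{Reading}. The strategy of adding one convex function per shard comes from~\cite{PPR,PP}; see also~\cite{ABDMPT} for its relation to Harder--Narasimhan polytopes and flows. Corners, bricks and the labeling of covering relations by bricks appear in the work of Berggren and Chenevi\`ere~\cite{BC}; we prove the facts about them that we need. The new ingredient is the notion of a \emph{cut} of a brick. Cuts describe the forcing order for an arbitrary framing, and they also supply the convex functions.

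\section{The framing lattice}

\subsection{Flows and routes}
A \defn{flow graph} $G$ is a directed multigraph on $[n]$ with edge set $E$, whose edges go from smaller to larger vertices, with unique source $1$ and unique sink $n$. The other vertices are \defn{inner}. A \defn{flow} is a function $f:E\to\mathbb R$ whose sums over the incoming edges $\In(v)$ and over the outgoing edges $\Out(v)$ agree at every inner vertex $v$. We denote this common sum by $f(v)$.

The flows form a vector space $\V$ of dimension $D=|E|-n+2$. The nonnegative flows form a cone $\V_+$, whose interior consists of the \defn{positive} flows, those with $f(e)>0$ for all $e$. A \defn{route} is a path from $1$ to $n$, identified with its indicator vector. The \defn{flow polytope} $\FF_G$ is the convex hull of the routes, and $\V_+$ is the cone over it. We identify subdivisions of $\FF_G$ with the corresponding fans.

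A \defn{framing} consists of linear orders on $\In(v)$ and on $\Out(v)$ for every inner vertex $v$. We call smaller edges \defn{lower} and larger edges \defn{higher}. A route $R$ is \defn{clockwise} from a route $R'$ if they have a maximal common subpath, possibly a single vertex, which $R$ enters by a lower edge than $R'$ and leaves by a higher edge than $R'$. Two routes are \defn{coherent} if neither is clockwise from the other. A \defn{clique} is a set of pairwise coherent routes. We fix a framed graph $G$ throughout.

\begin{theorem}[{\cite{DKK}}]\label{thm_DKK}
The cliques are the vertex sets of the simplices of a triangulation of $\FF_G$, called the \defn{framed triangulation}. In particular, every maximal clique has $D$ routes.
\end{theorem}

A clique is \defn{interior} if its cone contains a positive flow, that is, if its routes cover $E$. A \defn{wall} is an interior clique with $D-1$ routes. It lies in exactly two maximal cliques, which we call \defn{adjacent}. The \defn{star} of a clique is the set of maximal cliques that contain it.

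\begin{theorem}[{\cite{vBC}}]\label{thm_vBC}
For maximal cliques, write $C\le C'$ if no route of $C'$ is clockwise from a route of $C$. This relation defines a polygonal lattice $\LL$, the \defn{framing lattice}. Its Hasse diagram is the dual graph of the framed triangulation.
\end{theorem}

Thus walls correspond to covering relations. Stars are order convex. Indeed, if $C\le C''\le C'$ and $R\in C\cap C'$, then $R$ is coherent with every route of $C''$, so $R\in C''$.

\subsection{Lattice congruences}
A \defn{congruence} of a finite lattice is an equivalence relation compatible with meets and joins. It \defn{contracts} a covering relation if the two elements are equivalent. We use the following standard facts; see~\cite{Reading}.
\begin{itemize}
\item[(C1)] Classes are intervals, so a congruence is determined by the covering relations it contracts. The quotient map sends intervals onto intervals.
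\item[(C2)] A class $Y\ne X$ covers a class $X$ if and only if some element of $Y$ covers some element of $X$.
\item[(C3)] The quotient map restricts to a bijection from the upper covers of the top element of a class $X$ to the upper covers of $X$.
\end{itemize}

A \defn{polygon} is an interval consisting of exactly two maximal chains, which meet only at their ends. Each chain has a \defn{bottom} edge and a \defn{top} edge, and its other edges are \defn{side} edges. The bottom edge of one chain is \defn{opposite} to the top edge of the other. A lattice is \defn{polygonal} if $[x,y\vee y']$ is a polygon whenever $y\neq y'$ cover $x$, and dually.

\begin{theorem}[{\cite[Section~9-6]{Reading}}]\label{thm_Reading}
A set of covering relations of a finite polygonal lattice is the set contracted by some congruence if and only if the following holds. Whenever it contains a bottom or top edge of a polygon, it contains the opposite edge and all side edges of that polygon.
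\end{theorem}

\section{Bricks and the framed triangulation}

\subsection{The strips of a flow}
For an edge $e$, define linear forms on $\V$ by
\[
\opos_e(f)=\sum_{e'<e \text{ in } \Out(u)}f(e'),\qquad \ipos_e(f)=\sum_{e'<e\text{ in }\In(v)}f(e'),
\]
whenever the tail $u$, respectively the head $v$, of $e$ is inner. A \defn{left corner} $c$ at an inner vertex is a pair $c^-<c^+$ of consecutive incoming edges. A \defn{right corner} $d$ is a pair $d^-<d^+$ of consecutive outgoing edges.

Let $f$ be a positive flow. Replace each edge $e$ by a horizontal strip of width $f(e)$, and each inner vertex $v$ by the segment $[0,f(v)]$. Glue the end of $e$ to its head along $[\ipos_e,\ipos_e+f(e)]$, and its beginning to its tail along $[\opos_e,\opos_e+f(e)]$. The corners $c$ and $d$ become the points at positions $\ipos_{c^+}$ and $\opos_{d^+}$.

A \defn{trajectory} is a maximal horizontal line running through the interiors of strips. It starts at the source or at a left corner, and it ends at the sink or at a right corner. Each corner belongs to exactly one trajectory, which is a single point when a left and a right corner coincide. A \defn{connection} of $f$ is a trajectory from a left corner to a right corner.

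All but finitely many trajectories run from the source to the sink, and so follow routes. Let $Q(f)$ be the set of these routes. Two trajectories keep their relative order while they travel together, so $Q(f)$ is a clique. Adding up widths expresses $f$ as a positive combination of the routes in $Q(f)$. Hence $Q(f)$ is the unique clique whose cone contains $f$ in its relative interior. This is the decomposition that underlies~\cite{DKK}.

\begin{lemma}\label{lem_count}
If a positive flow $f$ has $m$ connections, then $|Q(f)|=D-m$.
\end{lemma}

\begin{proof}
There are $\sum_{v\text{ inner}}(|\In(v)|-1)=D-|\In(n)|$ left corners, and all but $m$ of their trajectories reach the sink. These trajectories divide the ends of the strips in $\In(n)$ into $D-m$ open intervals. Running backwards, such an interval never meets a left corner, so all its points follow the same route.

Two intervals in the same strip are separated by the trajectory of a left corner. If they followed the same route, that trajectory would stay between them all the way back to the source, which is impossible. So different intervals give different routes.
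\end{proof}

\subsection{Bricks and their cuts}
A \defn{brick} is a triple $\beta=(c,P,d)$, where $P=(v_0,e_1,v_1,\dots,e_k,v_k)$ is a path with $k\ge0$, $c$ is a left corner at $v_0$, and $d$ is a right corner at $v_k$. Let $\BB$ be the set of bricks. We identify a connection with the brick that it traces.

Lay out the strips of $P$ in the plane, with the bottom of $v_0$ at level $0$. The bottom of $v_m$ and the lower side of $e_m$ are then at levels
\[
B_m=\sum_{j=1}^m(\opos_{e_j}-\ipos_{e_j}),\qquad A_m=B_{m-1}+\opos_{e_m}=B_m+\ipos_{e_m},
\]
and the corners $c$ and $d$ are at levels $\alpha=\ipos_{c^+}$ and $\omega=B_k+\opos_{d^+}$. All these levels are linear forms on $\V$. We set
\[
\ell_\beta=\omega-\alpha .
\]
The brick $\beta$ is a connection of a positive flow $f$ exactly when
\begin{equation}\label{eq_connection}
\ell_\beta(f)=0\qquad\text{and}\qquad A_m(f)<\alpha(f)<A_m(f)+f(e_m)\quad\text{for } 1\le m\le k .
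\end{equation}
Many of these inequalities can be redundant. The next definition picks out the ones that matter.

\begin{definition}
A \defn{lower cut} of $\beta$ is an interval $\kappa=[p,q]$ with $1\le p\le q\le k$ such that
\begin{enumerate}
\item $e_p$ is not the lowest edge of $\Out(v_{p-1})$, and $e_q$ is not the lowest edge of $\In(v_q)$;
\item for $p\le m<q$, the edge $e_m$ is the lowest of $\In(v_m)$ and $e_{m+1}$ is the lowest of $\Out(v_m)$.
\end{enumerate}
Its \defn{level} is the form $z_\kappa=A_p=\dots=A_q$. Let $d_\kappa$ be the right corner just below $e_p$, and $c_\kappa$ the left corner just below $e_q$. \defn{Upper cuts} are defined in the same way with ``highest'', the upper sides of the strips, and the corners just above $e_p$ and $e_q$. An interval that satisfies both definitions counts as two cuts. The \defn{pieces} of $\beta$ at a cut $\kappa$ are the bricks
\[
\beta'=(c,\,v_0\cdots v_{p-1},\,d_\kappa),\qquad \beta''=(c_\kappa,\,v_q\cdots v_k,\,d).
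\]
The \defn{factor order} $\preceq$ on $\BB$ is the reflexive transitive closure of the relation ``is a piece of''.
\end{definition}

Both corners of a cut lie at its level, so
\[
\ell_{\beta'}=z_\kappa-\alpha,\qquad \ell_{\beta''}=\omega-z_\kappa,\qquad \ell_\beta=\ell_{\beta'}+\ell_{\beta''}.
\]
The cuts of a piece are the cuts of $\beta$ contained in its path. Their levels are the same, up to subtracting one common linear form.

\begin{lemma}\label{lem_cuts}
Let $\beta$ be a brick, and evaluate all forms at a positive flow $f$.
\begin{enumerate}
\item If two different cuts of $\beta$ overlap, then one is lower, the other is upper, and the lower one has strictly smaller level.
\item $\beta$ is a connection of $f$ if and only if $\omega=\alpha$, $z_\kappa<\alpha$ for all lower cuts, and $z_\kappa>\alpha$ for all upper cuts.
\item Suppose that the conditions in \textup{(2)} hold with weak inequalities and that $\beta$ is not a connection of $f$. Then the linear form $\ell_\beta$ is a sum of forms $\ell_\tau$, over at least two distinct connections $\tau$ of $f$, all satisfying $\tau\prec\beta$.
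\end{enumerate}
\end{lemma}

\begin{proof}
(1) Overlapping cuts of the same type coincide by the definition. If cuts of different types share an index $m$, their levels differ by $f(e_m)$.

(2) The conditions are necessary by~\eqref{eq_connection}. Conversely, assume them and consider the sequence $B_0,A_1,B_1,\dots,A_k,B_k$. Each $B_m$ is at most its neighbors, and $B_0,B_k<\alpha$. Suppose that the maximum of the sequence is at least $\alpha$. A maximal run of terms attaining it must have the form $A_p,B_p,\dots,A_q$. Since $f$ is positive, $[p,q]$ is a lower cut, and its level is at least $\alpha$. This is a contradiction, so $A_m<\alpha$ for all $m$. The upper sides are symmetric.

(3) Some cut has $z_\kappa=\alpha$, and both pieces at $\kappa$ satisfy the weak conditions. Their paths are shorter and disjoint, so the claim follows by induction.
\end{proof}

\begin{lemma}\label{lem_prescribe}
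Any set of bricks with pairwise vertex-disjoint paths is the set of connections of some positive flow.
\end{lemma}

\begin{proof}
Choose positive values on $\Out(1)$ and treat the inner vertices in increasing order. On reaching $v$, we know $f(v)$. We also know the finitely many points of $(0,f(v))$ that lie on trajectories of left corners. Choosing positive values on $\Out(v)$ amounts to placing the right corners at any increasing sequence of points of $(0,f(v))$.

At most one of the given bricks passes through $v$. If one does, place the right corners so that its trajectory enters the interior of its next edge, or hits its right corner if $v$ is its last vertex. Apart from that hit, let the right corners avoid the finitely many points above.
\end{proof}

\begin{lemma}\label{lem_w}
There are positive flows $w^-$ and $w^+$, equal to $1$ on every edge of $\Out(1)$, such that $\ell_\beta(w^-)<0<\ell_\beta(w^+)$ for all $\beta\in\BB$.
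\end{lemma}

\begin{proof}
We build $w^-$ vertex by vertex in increasing order. At an inner vertex $v$, let the outgoing edges other than the highest receive, in total, less than $1/n$ times the smallest value on an edge leaving an earlier vertex. In
\[
\ell_\beta=\opos_{d^+}+\sum_{m=1}^k\opos_{e_m}-\sum_{m=1}^k\ipos_{e_m}-\ipos_{c^+},
\]
each of the first $k+1<n$ terms is then less than $w^-(c^-)/n$, while $\ipos_{c^+}(w^-)\ge w^-(c^-)$. So $\ell_\beta(w^-)<0$. Reversing all orders of the framing reflects the strips and changes the sign of every $\ell_\beta$. This gives $w^+$.
\end{proof}

\subsection{The star of an interior clique}

\begin{lemma}\label{lem_span}
Let $f$ be a positive flow with connections $\tau_1,\dots,\tau_m$, and let $Q=Q(f)$. The forms $\ell_{\tau_i}$ are linearly independent, and their common kernel is the span of $Q$. All flows in the relative interior of the cone of $Q$ have the same connections.
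\end{lemma}

\begin{proof}
For a right corner $d$ at $v$, choose paths from $v$ to the sink starting with $d^-$ and with $d^+$. Let $\varphi_d\in\V$ be the first minus the second. If $\beta$ ends at a vertex $v'\le v$, then $\ell_\beta(\varphi_d)$ is $1$ when $\beta$ ends at $d$, and $0$ otherwise. The $\tau_i$ end at distinct right corners, so their forms are independent by triangularity.

Let $W$ be the common kernel, and let $f'\in W$ be close to $f$. By~\eqref{eq_connection}, every $\tau_i$ is a connection of $f'$, so $|Q(f')|\le |Q|$ by Lemma~\ref{lem_count}. On the other hand, $Q(f')\supseteq Q$ because $f'$ is close to $f$. Hence $Q(f')=Q$, and $f'$ has no other connections. As $\dim W=D-m=|Q|$, the span of $Q$ is $W$. We have also shown that the set of connections is locally constant on the relative interior of the cone, so it is constant.
\end{proof}

We may therefore speak of the connections of an interior clique. A wall has exactly one connection, which we call its \defn{label}. By Lemma~\ref{lem_prescribe}, every brick is a label. The \defn{shard} of $\beta$ is the set of positive flows having $\beta$ as a connection. By~\eqref{eq_connection}, it is convex and open in the hyperplane $\ell_\beta=0$.

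\begin{lemma}\label{lem_orientation}
If $C\lessdot C'$ has label $\beta$, then $\ell_\beta\le0$ on the cone of $C$ and $\ell_\beta\ge0$ on the cone of $C'$.
\end{lemma}

\begin{proof}
Write $\beta=(c,P,d)$, and take a flow close to a point in the relative interior of the wall. If $\omega<\alpha$, the trajectories at levels between $\omega$ and $\alpha$ pass through $c^-$, $P$ and $d^+$. If $\omega>\alpha$, they pass through $c^+$, $P$ and $d^-$. A route of the first kind is clockwise from a route of the second kind. By Theorem~\ref{thm_vBC}, the clique on the positive side is not below the clique on the negative side.
\end{proof}

\begin{proposition}\label{prop_star}
Let $Q$ be an interior clique with connections $\tau_1,\dots,\tau_m$. Use the forms $\ell_{\tau_i}$ as coordinates on $\V/\operatorname{span}Q\cong\mathbb R^m$, where the star of $Q$ becomes a complete simplicial fan.
\begin{enumerate}
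\item The $i$th coordinate hyperplane is a union of walls labeled $\tau_i$. Every other wall of this fan has a label $\beta$ with $\ell_\beta=\sum_{i\in I}\ell_{\tau_i}$, where $|I|\ge2$ and $\tau_i\prec\beta$ for $i\in I$.
\item The star of $Q$ is an interval $[C_0,C_1]$ of $\LL$. The cones of $C_0$ and $C_1$ are the negative and the positive orthant, and $C_1$ is the join of the $m$ atoms of the interval.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be in the relative interior of the cone of $Q$. Every flow near $f$ with $\ell_{\tau_i}=0$ has $\tau_i$ as a connection, which proves the first claim. If a wall containing $Q$ has label $\beta$, then $f$ is a limit of points of the shard of $\beta$. So Lemma~\ref{lem_cuts}(3) gives the rest of (1).

By (1), no wall meets the open negative or positive orthant, and these orthants are cones $C_0$ and $C_1$ of the fan. Through any maximal cone we can draw a generic line in direction $(1,\dots,1)$. It runs from $C_0$ to $C_1$ and crosses every wall upwards, by (1) and Lemma~\ref{lem_orientation}. So the star is contained in $[C_0,C_1]$, and equality holds by order convexity.

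Along an increasing chain in this interval, the sign of $\ell_{\tau_i}$ can change only from negative to positive. It is positive on the atom reached through the wall labeled $\tau_i$. Hence all coordinates are positive on the join of the atoms, and this join is $C_1$.
\end{proof}

\begin{lemma}\label{lem_upper}
Let $S$ be a set of upper covers of $C\in\LL$, and let $Q$ be the intersection of $C$ with all the members of $S$. Then $Q$ is an interior clique with $D-|S|$ routes, and its star is $[C,\,C\vee\bigvee S]$.
\end{lemma}

\begin{proof}
The routes of $C$ form a basis of $\V$, and each member of $S$ omits a different one. By Lemma~\ref{lem_orientation}, the coordinate of an omitted route is a positive multiple of $-\ell_\beta$, where $\beta$ labels the corresponding wall. If an edge $e$ were not covered by $Q$, the form $f\mapsto f(e)$ would be a sum of such coordinates. It would then be nonpositive at $w^+$, a contradiction. So $Q$ is interior.

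The neighbors of $C$ in the star of $Q$ are the members of $S$. Thus $C$ is the bottom of this interval and $S$ is its set of atoms. Now apply Proposition~\ref{prop_star}(2).
\end{proof}

\section{The congruences of a framing lattice}

Let $Q$ be an interior clique with two connections $\tau_1,\tau_2$. By Proposition~\ref{prop_star}, its star is a polygon. The bottom and top edges are the four coordinate half-axes, and opposite edges have the same label, $\tau_1$ or $\tau_2$. Every side edge has a label $\beta$ with $\tau_1,\tau_2\prec\beta$. Every polygon of $\LL$ arises this way, by Lemma~\ref{lem_upper} applied to its bottom element and its two atoms.

An \defn{ideal} is a set $K\subseteq\BB$ such that $\tau\preceq\beta\in K$ implies $\tau\in K$.

\begin{theorem}\label{thm_congruences}
For every ideal $K$ there is a congruence $\equiv_K$ of $\LL$ that contracts exactly the covering relations whose labels are not in $K$. The map $K\mapsto{\equiv_K}$ is a bijection from ideals to congruences.
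\end{theorem}

\begin{proof}
The congruence $\equiv_K$ exists by Theorem~\ref{thm_Reading} and the description of the polygons above. The map is injective because every brick is a label. For surjectivity, let $\equiv$ be any congruence.

We first show that two walls with the same label $\beta$ are both contracted or both not. Join generic points of the two walls by a segment. It stays in the shard of $\beta$ and avoids the cones of cliques with at most $D-3$ routes. Two consecutive walls along the segment are labeled $\beta$ and share a clique with two connections, one of which is $\beta$. They are therefore opposite edges of a polygon, and Theorem~\ref{thm_Reading} applies. We may now speak of contracted bricks.

It remains to show that $\beta$ is contracted if one of its pieces $\beta',\beta''$ at a cut $\kappa$ is. By Lemma~\ref{lem_prescribe}, some positive flow $f$ has exactly the connections $\beta'$ and $\beta''$. At $f$ we have $\alpha=z_\kappa=\omega$. Any other cut of $\beta$ is a cut of $\beta'$, is a cut of $\beta''$, or overlaps $\kappa$. In each case its inequality in Lemma~\ref{lem_cuts}(2) holds strictly at $f$, in the last case by Lemma~\ref{lem_cuts}(1). So near $f$, the shard of $\beta$ is given by
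\[
\ell_{\beta'}+\ell_{\beta''}=0,\qquad \ell_{\beta'}<0 \text{ if $\kappa$ is lower},\qquad \ell_{\beta'}>0\text{ if $\kappa$ is upper}.
\]
This is a side edge, labeled $\beta$, of the polygon of $Q(f)$. The bottom edges of that polygon are labeled $\beta'$ and $\beta''$, so Theorem~\ref{thm_Reading} finishes the proof.
\end{proof}

\begin{example}[The weak order]\label{ex_weak}
Join each $i$ to $i+1$ by two edges, ordered in the same way at both ends, and let $t_i$ be the flow on the lower one. The maximal cones correspond to the orderings of $t_1,\dots,t_{n-1}$, and $\LL$ is the weak order. Each edge of a brick is a cut by itself. Bricks are Reading's arcs and $\preceq$ is the subarc order; compare~\cite{BC,PPR}.
\end{example}

\begin{remark}\label{rem_not_framing}
Take $n=5$ in Example~\ref{ex_weak}. The shard $t_2<t_1=t_4<t_3$ belongs to a maximal brick and consists of a single wall. Contracting it gives a lattice with $23$ elements, whose top element is the join of its three atoms. If this were a framing lattice, Lemma~\ref{lem_upper} would make it the star of an interior clique of codimension three. Its Hasse diagram would then be $3$-regular, which is impossible on $23$ vertices.
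\end{remark}

\section{Geometric realizations}

\subsection{The convex function of a brick}
List the cuts of a brick $\beta$ as $\kappa_1,\dots,\kappa_r$, in weakly increasing order of their first indices, breaking ties in any fixed way. Put $z_0=\alpha$, $z_s=z_{\kappa_s}$ for $1\le s\le r$, and $z_{r+1}=\omega$. We sweep a point from $z_0$ to $z_{r+1}$, moving it only when a cut pushes it.

\begin{definition}
For $f\in\V$, the \defn{sweep} of $\beta$ is the sequence given by $x_0=z_0(f)$, $x_{r+1}=z_{r+1}(f)$, and
\[
x_s=\begin{cases}\max\{x_{s-1},z_s(f)\}&\text{if $\kappa_s$ is lower},\\ \min\{x_{s-1},z_s(f)\}&\text{if $\kappa_s$ is upper},\end{cases}\qquad 1\le s\le r.
\]
The \defn{shard function} of $\beta$ is the total ascent of the sweep,
\[
\psi_\beta(f)=\sum_{s=1}^{r+1}(x_s-x_{s-1})_+,\qquad\text{where } t_+=\max\{t,0\}.
\]
\end{definition}

This function is continuous, positively homogeneous and piecewise linear. In Example~\ref{ex_weak} it is, up to sign conventions, the support function of a shard polytope of~\cite{PPR}. The next statement is our analog of the defining property of those polytopes.

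\begin{proposition}\label{prop_psi}
Let $\beta$ be a brick and $f$ a positive flow.
\begin{enumerate}
\item The function $\psi_\beta$ is convex on $\V$.
\item If $\beta$ is a connection of $f$, then $\psi_\beta=(\ell_\beta)_+$ near $f$.
\item If no connection $\tau$ of $f$ satisfies $\tau\preceq\beta$, then $\psi_\beta$ is linear near $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given any flow, call $(y_0,\dots,y_{r+1})$ admissible if $y_0=z_0$, $y_{r+1}=z_{r+1}$, $y_s\ge z_s$ for lower cuts, and $y_s\le z_s$ for upper cuts. The sweep is admissible. For every admissible $y$, the number $x_s$ lies between $x_{s-1}$ and $y_s$. Therefore
\[
(y_{s-1}-x_{s-1})_++(y_s-y_{s-1})_+\ \ge\ (y_s-x_{s-1})_+\ =\ (x_s-x_{s-1})_++(y_s-x_s)_+ .
\]
Summing over $s$ shows that $\psi_\beta$ is the minimum of $\sum_s(y_s-y_{s-1})_+$ over admissible $y$. The objective is convex, and the constraints are linear jointly in $y$ and the flow. So $\psi_\beta$ is convex.

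(2) By Lemma~\ref{lem_cuts}(2), we have $x_0=\dots=x_r=\alpha$ near $f$.

(3) If $z_t(f)\neq x_{t-1}$ for all $1\le t\le r+1$, all comparisons in the sweep are strict, and $\psi_\beta$ is linear near $f$. Otherwise choose $t$ with $z_t(f)=x_{t-1}$, and let $s<t$ be the last index with $x_s=z_s(f)$. The sweep is constant from $s$ to $t-1$. So at $f$ we have $z_s=z_t$, and for $s<u<t$ we have $z_u<z_s$ if $\kappa_u$ is lower and $z_u>z_s$ if $\kappa_u$ is upper.

If both $\kappa_s$ and $\kappa_t$ are cuts, they are disjoint by Lemma~\ref{lem_cuts}(1), and $\kappa_s$ comes first. Let $\tau$ be the part of $\beta$ from the corner $c_{\kappa_s}$ to the corner $d_{\kappa_t}$, where we use $c$ if $s=0$ and $d$ if $t=r+1$. It is obtained by passing to a piece at most twice, so $\tau\preceq\beta$. Its cuts are among the $\kappa_u$ with $s<u<t$. By Lemma~\ref{lem_cuts}(2), $\tau$ is a connection of $f$, contrary to the hypothesis.
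\end{proof}

\subsection{Regular subdivision of the polytope $\FF_G$}
From now on, fix a congruence ${\equiv}={\equiv_K}$ and weights $\lambda_\beta>0$ for $\beta\in K$. Define
\begin{equation}\label{eq_psi}
\psi=\sum_{\beta\in K}\lambda_\beta\,\psi_\beta .
\end{equation}
Let $\Sub_\equiv$ be the \defn{regular subdivision} of $\FF_G$ obtained by projecting the lower faces of $\conv\{(R,\psi(R)): R\text{ a route}\}$.

\begin{theorem}\label{thm_subdivision}
The maximal cells of $\Sub_\equiv$ are the sets $\bigcup_{C\in X}\conv(C)$, where $X$ runs over the classes of $\equiv$. The dual graph of $\Sub_\equiv$ is the Hasse diagram of $\quo$.
\end{theorem}

\begin{proof}
Flows in the interior of a maximal cone have no connections. By Proposition~\ref{prop_psi}(3), each $\psi_\beta$ is therefore linear on the cone of each maximal clique $C$. Let $g_C\in\V^*$ be the linear form that agrees with $\psi$ there. Since $\psi$ is convex and is linear on each simplex, its graph over $\FF_G$ is the lower envelope of the lifted routes. So the maximal cells of $\Sub_\equiv$ are the maximal domains of linearity of $\psi$.

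Let $C\lessdot C'$ have label $\tau$. By convexity and Lemma~\ref{lem_orientation}, the linear form of each $\psi_\beta$ changes by a nonnegative multiple of $\ell_\tau$ from $C$ to $C'$. By Proposition~\ref{prop_psi}, this multiple is $1$ if $\beta=\tau$, and $0$ unless $\tau\preceq\beta$. As $K$ is an ideal, we get
\begin{equation}\label{eq_jump}
g_{C'}-g_C=\mu\,\ell_\tau,\qquad\text{with }\mu\ge\lambda_\tau\text{ if }\tau\in K,\quad \mu=0\text{ if }\tau\notin K.
\end{equation}
Thus $\psi$ is linear across exactly the contracted walls.

Classes are connected by contracted walls by (C1), so $g_C$ depends only on the class of $C$. Conversely, suppose that two simplices lie in the same maximal cell. The cell is convex, so a generic segment between them crosses only contracted walls, and the two cliques are congruent. Finally, two maximal cells share a facet if and only if they contain adjacent simplices. The last claim now follows from (C2).
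\end{proof}

\subsection{Mixed subdivision of the polytope $\PP_G$}
For $e\in\Out(1)$, let $\FF_e$ be the convex hull of the routes that start with $e$. Consider the Minkowski sum
\[
\PP_G=\sum_{e\in\Out(1)}\FF_e=\{f\in\V_+: f(e)=1\text{ for all }e\in\Out(1)\}.
\]

\begin{corollary}\label{cor_mixed}
The polytopes $\sum_{e\in\Out(1)}(\Gamma\cap\FF_e)$, for the maximal cells $\Gamma$ of $\Sub_\equiv$, are the maximal cells of a coherent mixed subdivision of $\PP_G$. Its dual graph is the Hasse diagram of $\quo$.
\end{corollary}

\begin{proof}
The values on $\Out(1)$ exhibit $\FF_G$ as the Cayley polytope of the $\FF_e$. The Cayley trick~\cite[Theorem~3.1]{HRS} turns a regular subdivision of a Cayley polytope into a coherent mixed subdivision of the Minkowski sum. Its cells correspond to the cells that meet every $\FF_e$, with the same inclusions and codimensions. All interior cells meet every $\FF_e$, so the dual graph is unchanged.
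\end{proof}

\subsection{Tropical hypersurface arrangement realization}
Let $\V_0\subseteq\V$ be the space of flows that vanish on $\Out(1)$. Its dimension is the number of right corners. For each $e\in\Out(1)$, fix a route $R_e$ starting with $e$, and consider the tropical polynomial
\[
p_e(\eta)=\min_{R\ni e}\,\bigl\{\psi(R)-\eta(R-R_e)\bigr\},\qquad \eta\in\V_0^* .
\]
Its \defn{tropical hypersurface} is the set where the minimum is attained at least twice. The arrangement of these hypersurfaces decomposes $\V_0^*$ into polyhedral cells, according to which routes attain the minima.

\begin{definition}
The \defn{quotient framingtope} $\Quot_\equiv$ is the complex of bounded cells of this arrangement.
\end{definition}

For the trivial congruence, this is a realization of the framingtope of~\cite{FCB}. For a class $X$, write $g_X=g_C$, where $C$ is any element of $X$.

\begin{theorem}\label{thm_complex}
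The poset of cells of $\Quot_\equiv$ is anti-isomorphic to the poset of interior cells of $\Sub_\equiv$. The vertices are the restrictions $\eta_X=g_X|_{\V_0}$. The edge graph, oriented by increasing values of the linear functional $\eta\mapsto\eta(w^+-w^-)$, is the Hasse diagram of $\quo$.
\end{theorem}

\begin{proof}
Consider the polyhedron
\[
N=\{y\in\V^*: y(R)\le\psi(R)\text{ for all routes }R\}.
\]
For a cell $\Gamma$ of $\Sub_\equiv$, let $N_\Gamma$ be the face of $N$ where the inequalities of the routes in $\Gamma$ are tight. We use the usual duality for regular subdivisions; see for instance~\cite{Joswig}. The map $\Gamma\mapsto N_\Gamma$ is an inclusion-reversing bijection onto the proper nonempty faces of $N$, and $\dim N_\Gamma$ is the codimension of $\Gamma$. The vertices of $N$ are the $g_X$. The recession cone of $N_\Gamma$ consists of the forms that are nonpositive on $\V_+$ and vanish on $\Gamma$. So $N_\Gamma$ is bounded exactly when $\Gamma$ is interior.

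The routes $R_e$ form a basis of a complement of $\V_0$ in $\V$. Hence each $\eta\in\V_0^*$ has a unique extension $y\in\V^*$ with $y(R_e)=p_e(\eta)$ for all $e$. This $y$ lies in $N$, and its tight routes are those that attain the minima. Conversely, every point of $N$ with a tight route through each $e$ arises in this way. It follows that restriction to $\V_0$ maps the faces $N_\Gamma$, for the cells $\Gamma$ that meet every $\FF_e$, affinely and bijectively onto the cells of the arrangement. In particular, it identifies the bounded faces of $N$ with $\Quot_\equiv$.

The edge graph is then the Hasse diagram, by Theorem~\ref{thm_subdivision}. If $Y$ covers $X$, then $g_Y-g_X$ is a positive multiple of some $\ell_\tau$, by (C2) and~\eqref{eq_jump}. By Lemma~\ref{lem_w}, we have $w^+-w^-\in\V_0$ and $\ell_\tau(w^+-w^-)>0$.
\end{proof}

\section{The quotient framingtope}

\subsection{Coordinates of the vertices}
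Let $C$ be a maximal clique, and let $f_C=\sum_{R\in C}R$ be the flow that counts the routes of $C$ through each edge. Run the sweep of a brick $\beta$ at $f_C$. Let $0=s_0<s_1<\dots<s_m=r+1$ be the indices at which $x_s=z_s(f_C)$. Define the linear form
\[
\gamma_\beta(C)=\sum_j\,(z_{s_j}-z_{s_{j-1}}),\qquad\text{summed over those $j$ with } z_{s_j}(f_C)>z_{s_{j-1}}(f_C).
\]

\begin{theorem}\label{thm_coordinates}
The vertex of $\Quot_\equiv$ that corresponds to the class of $C$ is
\[
\sum_{\beta\in K}\lambda_\beta\,\gamma_\beta(C)\big|_{\V_0}.
\]
If all $\lambda_\beta=1$, its coordinates with respect to any basis of $\V_0$ made of integer flows are integers.
\end{theorem}

\begin{proof}
The flow $f_C$ has no connections. As in the proof of Proposition~\ref{prop_psi}(3), all comparisons in the sweep are strict at $f_C$. So the indices $s_j$ and the directions of the moves are the same at all nearby flows, and $\psi_\beta=\gamma_\beta(C)$ near $f_C$. Thus $g_C=\sum_{\beta\in K}\lambda_\beta\gamma_\beta(C)$. All levels are linear forms with integer coefficients.
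\end{proof}

One such basis is given by the flows $\varphi_d$ in the proof of Lemma~\ref{lem_span}. Following~\cite{Ceballos}, we call the realization with all weights equal to $1$ the \defn{canonical realization}. Section~\ref{sec_alt} justifies the name. The proof of Theorem~\ref{thm_main} is now complete.

\subsection{The space of height functions}
If we allow weights of either sign, the shard functions account for every height function that induces $\Sub_\equiv$. For the weak order, the corresponding statement is in~\cite{PPR}.

\begin{theorem}\label{thm_basis}
Consider the space of functions on $\V_+$ that are linear on each cone of $\Sub_\equiv$, modulo linear functions. The functions $\psi_\beta$ with $\beta\in K$ form a basis of this space.
\end{theorem}

\begin{proof}
These functions belong to the space, because $\psi_\beta$ is linear across all contracted walls when $\beta\in K$. Let $\phi=\sum_{\beta\in\BB}\mu_\beta\psi_\beta$ be a nontrivial combination, and let $\tau$ be $\preceq$-maximal with $\mu_\tau\ne0$. By Proposition~\ref{prop_psi}, $\phi$ is not linear across the walls labeled $\tau$. So the $\psi_\beta$ are independent modulo linear functions. If moreover $\phi$ is linear on the cones of $\Sub_\equiv$, then every such $\tau$ lies in $K$. Hence the whole support of $\mu$ lies in $K$.

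It remains to see that the $\psi_\beta$ with $\beta\in\BB$ span the space for the framed triangulation. Let $\pi(u,v)$ be the number of paths from $u$ to $v$. That space has dimension $\pi(1,n)-D$. Count the leaves of the tree of paths starting at an inner vertex $u$, and of the tree of paths ending at $n$. This gives
\[
\sum_{v\text{ inner}}\pi(u,v)(|\Out(v)|-1)=\pi(u,n)-1,\qquad
\sum_{u\text{ inner}}(|\In(u)|-1)\,\pi(u,n)=\pi(1,n)-|\In(n)|.
\]
Since there are $D-|\In(n)|$ left corners, we conclude that
\[
|\BB|=\sum_{u\text{ inner}}(|\In(u)|-1)(\pi(u,n)-1)=\pi(1,n)-D.\qedhere
\]
\end{proof}

\section{A canonical realization for quotients of alt $\nu$-Tamari lattices}\label{sec_alt}

We recall the model used in~\cite{CC,Ceballos}. A \defn{stack set} is a set of lattice points
\[
U=\{(i,j):0\le j\le b,\ l_j\le i\le r_j\},\qquad [0,a]=[l_0,r_0]\supseteq[l_1,r_1]\supseteq\dots\supseteq[l_b,r_b]\neq\emptyset .
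\]
Columns $i$ are numbered from the left and rows $j$ from the top. Two points $(i,j),(i',j')\in U$ with $i<i'$ are \defn{incompatible} if $j>j'$ and $(i',j)\in U$. A \defn{$U$-tree} is a maximal set of pairwise compatible points. It is a binary tree rooted at $(0,0)$, in which every other node has its parent above it or to its left. A rotation exchanges a node for an incompatible one to its northeast, and rotations generate a lattice $\Tam(U)$. The lattices $\Tam(U)$ are exactly the alt $\nu$-Tamari lattices.

For $1\le j\le b$ and $l_j<i\le r_j$, the \defn{box} $[i,j]$ is the unit square with lower right corner $(i,j)$. We call a set $K$ of boxes \defn{closed} if
\[
[i,j]\in K,\quad k>j,\quad [i,k]\text{ is a box},\quad r_k<r_{k-1}\qquad\Longrightarrow\qquad [i,k]\in K\text{ and }[r_k+1,j]\in K .
\]
For such a set and $(p,q)\in U$, define
\[
h_K(p,q)=\#\{[i,j]\in K: i\le p,\ j\le q\}.
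\]
Let $R_k(T)$ be the path in a $U$-tree $T$ from its leftmost node in row $k$ to the root.

\begin{theorem}\label{thm_alt}
The congruences of $\Tam(U)$ are in bijection with the closed sets of boxes. For a closed set $K$, the Hasse diagram of the corresponding quotient is:
\begin{enumerate}
\item dual to the regular subdivision of $\conv\{(\mathbf e_i,\mathbf e_j):(i,j)\in U\}\subseteq\Delta_a\times\Delta_b$ given by the upper envelope for the heights $h_K$;
\item dual to a coherent mixed subdivision of the generalized permutahedron $\sum_{i=0}^a\conv\{\mathbf e_j:(i,j)\in U\}$;
\item the edge graph of the bounded complex of the $a+1$ tropical hyperplanes in $\{y\in\mathbb R^{b+1}:y_0=0\}$ defined by $\min_{j:(i,j)\in U}\{y_j-h_K(i,j)\}$, for $0\le i\le a$.
\end{enumerate}
In \textup{(3)}, the class of a $U$-tree $T$ is the vertex $(y_1,\dots,y_b)$, where $y_k$ is the number of boxes of $K$ directly to the left of the vertical steps of $R_k(T)$, at any distance.
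\end{theorem}

\begin{proof}
We first present $\Tam(U)$ as a framing lattice; that this is possible is known from~\cite{vBC}. Take inner vertices $\mathsf v_b,\dots,\mathsf v_0$ and three kinds of edges:
\begin{itemize}
\item a spine edge $\sigma_j$ from $\mathsf v_j$ to $\mathsf v_{j-1}$, for $1\le j\le b$;
\item a row edge from $\mathsf v_j$ to the sink, for $0\le j\le b$;
\item a column edge from the source to $\mathsf v_m$ for each column $i$, where $m$ is the last row of that column.
\end{itemize}
At $\mathsf v_j$, order the incoming column edges by their indices, and for $j<b$ insert $\sigma_{j+1}$ in the place of the columns $l_{j+1},\dots,r_{j+1}$. Let the outgoing spine edge be lower than the row edge.

The routes are the points of $U$. The route $(i,j)$ is clockwise from $(i',j')$ exactly when $i<i'$, $j>j'$ and $(i',j)\in U$. So $\LL=\Tam(U)$. A flow is determined by its values on the column and row edges, and this identifies $\FF_G$ and $\PP_G$ with the polytopes in (1) and (2).

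There is one left corner for each $1\le i\le a$. It separates the columns $i-1$ and $i$, and it lies at $\mathsf v_m$, where $m$ is the last row containing both. There is one right corner at each $\mathsf v_j$ with $j\ge1$. So bricks correspond to boxes $[i,j]$, with path $\sigma_m\cdots\sigma_{j+1}$. A spine edge is always the lowest outgoing edge and never the highest. Hence there are no lower cuts, and the upper cuts are the single edges $\sigma_k$ with $j<k\le m$ and $r_k<r_{k-1}$. The pieces at $\sigma_k$ are $[i,k]$ and $[r_k+1,j]$. Thus ideals are closed sets, and Theorem~\ref{thm_congruences} gives the bijection.

Next we evaluate $\psi_{[i,j]}$ at a route $(p,q)$. Write $\mathbf 1(\cdot)$ for the indicator of a condition. Add $\mathbf 1(p<l_m)$ to all levels, which does not change the total ascent. The bottom of $\mathsf v_k$ is then at level $\mathbf 1(p<l_k)$. The right corner at $\mathsf v_k$, and with it the upper side of $\sigma_k$, is at level
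\[
Z_k=\mathbf 1(p\le r_k\text{ and }q<k).
\]
The left corner is at level $\alpha=\mathbf 1(p<i\text{ and }q\le m)$.

All cuts are upper, so the sweep can ascend only in its last step. It does so, by $1$, exactly when $Z_j=1$ and either $\alpha=0$ or $Z_k=0$ for some cut $\sigma_k$. Assume $Z_j=1$, so that $q<j$. Then $\alpha=0$ is equivalent to $p\ge i$, and $Z_k=0$ implies $p>r_k\ge i$. Therefore
\[
\psi_{[i,j]}(p,q)=\mathbf 1(i\le p\le r_j\text{ and }q<j)=\mathbf 1(i\le p\le r_j)-\mathbf 1(p\ge i\text{ and }q\ge j),
\]
where the second equality holds because $q\ge j$ forces $p\le r_j$.

With all weights equal to $1$, we find that $\psi(p,q)$ is $-h_K(p,q)$ plus a function of $p$. That function changes neither the subdivision nor the hypersurfaces. Moreover, the row edges identify $\V_0^*$ with $\mathbb R^{b+1}/\mathbb R(1,\dots,1)$. So (1)--(3) follow from Theorem~\ref{thm_main}, with $y=-\eta$.

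At the vertex of $T$, all nodes of $T$ attain their minima. A vertical step of $R_k(T)$ from a node $(i,j)$ up to a node $(i,j')$ therefore gives $y_j-y_{j'}=h_K(i,j)-h_K(i,j')$. This is the number of boxes of $K$ to the left of the step. Summing along the path, as in~\cite{Ceballos}, gives $y_k$.
\end{proof}

\begin{example}[The alt $\nu$-associahedron]
If $K$ contains all boxes, then $h_K(p,q)=pq-(l_1+\dots+l_q)$. The canonical height function of~\cite{Ceballos} is $pq$, and the second term only translates the arrangement. So we recover the canonical realization of the alt $\nu$-associahedron up to translation. For a staircase, it is affinely equivalent to Loday's associahedron by~\cite{Ceballos}.
\end{example}

\begin{example}[The pentagon]
For the rows $[0,2]$, $[0,2]$, $[0,1]$, the boxes are $[1,1]$, $[2,1]$ and $[1,2]$. The only condition is that a closed set containing $[1,1]$ contains the other two boxes. This gives the five congruences of the pentagon. The set $K=\{[2,1],[1,2]\}$ gives the square from the introduction.
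\end{example}

\section{Enumerative properties}

We return to an arbitrary framed graph and congruence. The following description of the faces extends the ones for alt $\nu$-associahedra~\cite{Ceballos} and framingtopes~\cite{FCB}.

\begin{theorem}\label{thm_faces}
The faces of $\Quot_\equiv$ are in bijection with the pairs $(X,S)$, where $X\in\quo$ and $S$ is a set of upper covers of $X$. The face of $(X,S)$ has dimension $|S|$, and its vertices are the elements of the interval $[X,\,X\vee\bigvee S]$.
\end{theorem}

\begin{proof}
We work with the bounded faces of the polyhedron $N$ from the proof of Theorem~\ref{thm_complex}. Let $C$ be the top element of $X$. By (C3), the upper covers of $X$ correspond to those of $C$. By~\eqref{eq_jump}, the upward edges at $g_X$ are parallel to normal vectors of distinct facets of the simplicial cone of $C$. So these edges are linearly independent.

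Given $S$, let $Q$ be the interior clique that Lemma~\ref{lem_upper} associates with the corresponding covers of $C$. Let $\Gamma$ be the smallest cell of $\Sub_\equiv$ containing $Q$. The maximal cells containing $\Gamma$ are the classes that meet the star of $Q$. By (C1), they form the interval $[X,X\vee\bigvee S]$. So this interval is the vertex set of the bounded face $N_\Gamma$.

The dimension of $N_\Gamma$ is at most $D-|Q|=|S|$, and it contains the $|S|$ independent edges from $X$ to $S$. Hence its dimension is $|S|$, and it contains no other upper cover of $X$. The face therefore determines the pair $(X,S)$.

Conversely, given a bounded face, let $X$ be a vertex of it that minimizes $y(w^+-w^-)$. The edges of the face at $X$ lead to a set $S$ of upper covers, so its dimension is $|S|$. Its intersection with the face of $(X,S)$ contains these edges. This intersection is a common face of dimension $|S|$, so the two faces coincide.
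\end{proof}

\begin{corollary}
Let $\up(X)$ be the number of upper covers of $X$ in $\quo$. The number of $i$-dimensional faces of $\Quot_\equiv$ is
\[
\sum_{X\in\quo}\binom{\up(X)}{i}.
\]
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ABDMPT} A.~Abram, J.~Bastidas, B.~Dequ\^ene, A.~H.~Morales, G.~Park and H.~Thomas, \emph{Flows on graphs with cycles, locally gentle algebras, and the Mutoperhedron}, arXiv:2601.08150.

\bibitem{vBC} M.~von Bell and C.~Ceballos, \emph{Framing lattices and flow polytopes}, arXiv:2512.20575.

\bibitem{BC} J.~Berggren and C.~Chenevi\`ere, \emph{Extended abstract: Canonical join complex and cubical coordinates for all framing lattices}, arXiv:2605.15319.

\bibitem{Ceballos} C.~Ceballos, \emph{A canonical realization of the alt $\nu$-associahedron}, arXiv:2401.17204.

\bibitem{CC} C.~Ceballos and C.~Chenevi\`ere, \emph{On linear intervals in the alt $\nu$-Tamari lattices}, Combinatorial Theory 4 (2024).

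\bibitem{CPS} C.~Ceballos, A.~Padrol and C.~Sarmiento, \emph{Geometry of $\nu$-Tamari lattices in types $A$ and $B$}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem{DKK} V.~I.~Danilov, A.~V.~Karzanov and G.~A.~Koshevoy, \emph{Coherent fans in the space of flows in framed graphs}, Proceedings of FPSAC 2012.

\bibitem{FCB} S.~A.~Fernandez de soto Guerrero, C.~Ceballos and M.~von Bell, \emph{Framingtopes}, arXiv:2609.20656.

\bibitem{GMPTY} R.~S.~Gonz\'alez D'Le\'on, A.~H.~Morales, E.~Philippe, D.~Tamayo Jim\'enez and M.~Yip, \emph{Realizing the $s$-permutahedron via flow polytopes}, arXiv:2307.03474.

\bibitem{HRS} B.~Huber, J.~Rambau and F.~Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. 2 (2000).

\bibitem{Joswig} M.~Joswig, \emph{Essentials of Tropical Combinatorics}, American Mathematical Society, 2021.

\bibitem{Loday} J.-L.~Loday, \emph{Realization of the Stasheff polytope}, Arch. Math. 83 (2004).

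\bibitem{PPR} A.~Padrol, V.~Pilaud and J.~Ritter, \emph{Shard polytopes}, Int. Math. Res. Not. (2023), arXiv:2007.01008.

\bibitem{PP} E.~Philippe and V.~Pilaud, \emph{Geometric realizations of the $s$-weak order and its lattice quotients}, arXiv:2405.02092.

\bibitem{PS} V.~Pilaud and F.~Santos, \emph{Quotientopes}, Bull. Lond. Math. Soc. 51 (2019).

\bibitem{Reading} N.~Reading, \emph{Lattice theory of the poset of regions}, in: Lattice Theory: Special Topics and Applications, Vol.~2, Birkh\"auser, 2016.

\end{thebibliography}

\end{document}
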